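\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lexp}[2]{{}^{#2}\mkern-2mu #1}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bi-skew braces via two congruences]
      {Endomorphisms, regular subgroups, and\\
       bi-skew braces, via two congruences}
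\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{holomorph, endomorphisms, regular subgroups, skew braces}

\begin{abstract}
  Extending constructions of Childs and Koch, Caranti and Stefanello
  determined the endomorphisms of a group for which two natural
  operations yield a skew brace or a bi-skew brace.

  In this paper, we give one short, self-contained proof for both of
  their characterisations. A single identity shows that the conditions
  involved ask for the new operation to agree, modulo a certain normal
  subgroup, with the original operation, with its opposite, or with
  both.
\end{abstract}

\maketitle

\section{Introduction}

Skew braces provide a common language for regular subgroups,
Hopf--Galois structures, and set-theoretic solutions of the
Yang--Baxter equation, so that a method for constructing them yields
examples in all three areas.

One such method starts from an endomorphism of a group
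$G = (G, \cdot)$. Write $\Perm(G)$ for the symmetric group on the set
$G$, and $\lambda(G)$ for its subgroup of left translations.
Childs~\cite{Chi13} attached to each fixed point free endomorphism with
abelian image a regular subgroup of $\Perm(G)$ normalised by
$\lambda(G)$. Koch~\cite{Koc21} removed the hypothesis on fixed points,
and obtained bi-skew braces in the sense of~\cite{Chi19}.

Caranti and Stefanello~\cite{CS21} then allowed an arbitrary
endomorphism $\psi$, written as a left exponent, and a sign
$\epsilon = \pm 1$. They studied the operation and the set
\begin{equation}
  \label{eq:N}
  g \circ h
  =
  g \cdot (\lexp{g}{\psi})^{\epsilon} \cdot h \cdot
  (\lexp{g}{\psi})^{-\epsilon},
  \qquad
  N = \Set{ h \mapsto g \circ h : g \in G } \subseteq \Perm(G).
\end{equation}

Our aim is to give a simpler proof of their two main results. The first
deals with Koch's sign. Here
$[g, \psi] = g \cdot (\lexp{g}{\psi})^{-1}$, and $[G, \psi]$ is the
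subgroup generated by these elements.

\begin{theorem}[{\cite[Theorem 1.1]{CS21}}]
  \label{thm:minus}
  For an endomorphism $\psi$ of a group $G$, define $\circ$ and $N$
  by~\eqref{eq:N} with $\epsilon = -1$. Then these conditions are
  equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item \label{m:sub} $N$ is a subgroup of $\Perm(G)$;
  \item \label{m:norm} $\lambda(G)$ normalises $N$;
  \item \label{m:both} $N$ is a regular subgroup, and $N$ and
    $\lambda(G)$ normalise each other;
  \item \label{m:comm} $\lexp{[[G, \psi], G]}{\psi} \le Z(G)$;
  \item \label{m:brace} $(G, \cdot, \circ)$ is a bi-skew brace.
  \end{enumerate}
\end{theorem}

For the other sign, skew braces and bi-skew braces have different
criteria.

\begin{theorem}[{\cite[Theorem 1.2]{CS21}}]
  \label{thm:plus}
  For an endomorphism $\psi$ of a group $G$, define $\circ$ and $N$
  by~\eqref{eq:N} with $\epsilon = 1$.
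  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item These conditions are equivalent:
    \begin{enumerate}[label=\textup{(\alph*)}, ref=(1\alph*)]
    \item \label{p:sub} $N$ is a subgroup of $\Perm(G)$;
    \item \label{p:reg} $N$ is a regular subgroup normalising
      $\lambda(G)$;
    \item \label{p:comm} $\lexp{[\lexp{G}{\psi}, G]}{\psi} \le Z(G)$;
    \item \label{p:brace} $(G, \cdot, \circ)$ is a skew brace.
    \end{enumerate}
  \item So are these:
    \begin{enumerate}[label=\textup{(\alph*)}, ref=(2\alph*)]
    \item \label{q:both} $N$ is a regular subgroup, and $N$ and
      $\lambda(G)$ normalise each other;
    \item \label{q:comm} $\lexp{[G, G]}{\psi} \le Z(G)$;
    \item \label{q:brace} $(G, \cdot, \circ)$ is a bi-skew brace.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

The proof in~\cite{CS21} consists of four computations, two for each
sign. Quotients and conjugates of elements of $N$ are expanded, and the
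resulting words, which involve both $\psi$ and $\psi^{2}$, are
rearranged into commutators. The statements on braces are then obtained
from~\cite{GV17, Car20}.

We leave $g \circ h$ unexpanded, and work modulo the normal subgroup
$K = \Set{ g \in G : \lexp{g}{\psi} \in Z(G) }$. The four questions are
then answered at once by the identity~\eqref{eq:key} below, and the
answers are the following congruences, required for all $g, h \in G$.
\begin{equation*}
  \begin{array}{l|c|c}
    & \text{$N$ is a subgroup} & \text{$\lambda(G)$ normalises $N$}
    \\ \hline
    \epsilon = -1 & g \circ h \equiv h \cdot g & g \circ h \equiv h \cdot g
    \\
    \epsilon = 1 & g \circ h \equiv g \cdot h & g \circ h \equiv h \cdot g
  \end{array}
\end{equation*}
The conditions on $\psi$ follow by cancellation in $G/K$. The argument
needs no formula for inverses in $N$, no commutator identity, and no
result from the theory of skew braces.

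These congruences have close precedents. The subgroup criterion for
$\epsilon = 1$ is a case of a theorem of Bardakov, Neshchadim, and
Yadav~\cite[Theorem 2.3]{BNY22}, and we test closure under products as
they do. Among \emph{skew braces}, a condition equivalent to
$g \circ h \equiv h \cdot g$ is known to single out the bi-skew ones;
see~\cite[Theorem 3.1]{Car20}, \cite[Proposition 5.2]{BNY22}, and
\cite[Section 2]{ST23}. The first of these also relates it to
normalisation by the translations, when $N$ is a subgroup. Its
sufficiency for $\epsilon = -1$ is covered by~\cite[Section 3]{BNY23}.
Our point is that this congruence is the normalising condition for the
mere \emph{set} $N$, for either sign, and that it comes from the same
identity as the subgroup condition. This is why none of these results
has to be invoked.

Section~\ref{sec:preliminaries} fixes the notation and proves the two
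standard facts we use. Both theorems are proved in
Section~\ref{sec:proofs}. The examples of Section~\ref{sec:examples}
show that the two entries in the second row of the table are
independent.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $G = (G, \cdot)$ is a group, finite or infinite, with
identity $1$. Endomorphisms and permutations act as left exponents, and
are composed from right to left. For $g \in G$, we let $\lambda(g)$ be
the map $h \mapsto g \cdot h$.

\begin{definition}
  A subset $N \subseteq \Perm(G)$ is \emph{regular} if for each
  $g \in G$ it contains exactly one element $\nu(g)$ taking $1$ to $g$.
  In this case we put $g \circ h = \lexp{h}{\nu(g)}$.
\end{definition}

\begin{definition}
  If $\circ$ is a second group operation on $G$, then
  $(G, \cdot, \circ)$ is a \emph{skew brace} when
  \begin{equation}
    \label{eq:brace}
    g \circ (h \cdot k) = (g \circ h) \cdot g^{-1} \cdot (g \circ k)
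    \qquad \text{for all $g, h, k \in G$.}
  \end{equation}
  It is a \emph{bi-skew brace} when $(G, \circ, \cdot)$ is a skew brace
  as well.
\end{definition}

The next two lemmas make up the usual dictionary between these notions
(compare~\cite[Theorem 4.2]{GV17} and~\cite[Theorem 3.1]{Car20}).

\begin{lemma}
  \label{lem:group}
  For a regular subset $N$ containing $\id$, these conditions are
  equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $N$ is closed under products;
  \item $N$ is a subgroup of $\Perm(G)$;
  \item $(G, \circ)$ is a group.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\nu(g) \nu(h)$ takes $1$ to $g \circ h$, condition~(i) says
  that $\nu(g) \nu(h) = \nu(g \circ h)$ for all $g, h$, which is the
  associative law for $\circ$. So each of (ii) and (iii) implies~(i).
  Assume~(i). As $\nu(g)$ is onto, there is $h$ with $g \circ h = 1$,
  and then $\nu(g) \nu(h) = \nu(1) = \id$. Thus $N$ is a subgroup, and
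  $\nu \colon (G, \circ) \to N$ is an isomorphism.
\end{proof}

\begin{lemma}
  \label{lem:brace}
  Let $N$ be a regular subgroup. Then $(G, \cdot, \circ)$ is a skew
  brace if and only if $N$ normalises $\lambda(G)$, and
  $(G, \circ, \cdot)$ is a skew brace if and only if $\lambda(G)$
  normalises $N$.
\end{lemma}

\begin{proof}
  The group $N$ normalises $\lambda(G)$ if and only if for all $g, h$
  there is $x$ with $\nu(g) \lambda(h) = \lambda(x) \nu(g)$. Evaluation
  at $1$ forces $x = (g \circ h) \cdot g^{-1}$, and for this $x$ the
  equation is~\eqref{eq:brace}. The group $(G, \circ)$ has identity $1$
  and left translations $\nu(g)$, so exchanging the two operations
  gives the second claim.
\end{proof}

\section{Proofs of Theorems~\ref{thm:minus} and~\ref{thm:plus}}
\label{sec:proofs}

Let $\theta \colon G \to \Aut(G)$ be any homomorphism, and write
$\equiv$ for congruence modulo $K = \ker(\theta)$. For
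$\epsilon = \pm 1$, put
\begin{equation*}
  \nu(g) = \lambda(g) \theta(g)^{\epsilon},
  \qquad
  N = \Set{ \nu(g) : g \in G }.
\end{equation*}
Automorphisms fix $1$ and normalise $\lambda(G)$, so $N$ is a regular
subset which contains $\id$ and normalises $\lambda(G)$.

\begin{proposition}
  \label{prop:main}
  Consider the conditions
  \begin{align}
    g \circ h &\equiv g \cdot h \qquad \text{for all $g, h \in G$,}
    \label{eq:same}
    \\
    g \circ h &\equiv h \cdot g \qquad \text{for all $g, h \in G$.}
    \label{eq:opp}
  \end{align}
  For either sign, $\lambda(G)$ normalises $N$ if and only
  if~\eqref{eq:opp} holds. That $N$ be a subgroup is equivalent
  to~\eqref{eq:same} when $\epsilon = 1$, and to~\eqref{eq:opp} when
  $\epsilon = -1$.
\end{proposition}

\begin{proof}
  The permutation $\lambda(a) \theta(b)^{\epsilon}$ takes $1$ to $a$,
  so it lies in $N$ precisely when it equals $\nu(a)$. That is,
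  \begin{equation}
    \label{eq:test}
    \lambda(a) \theta(b)^{\epsilon} \in N \iff a \equiv b.
  \end{equation}
  Since $\theta(g)^{\epsilon}$ is an automorphism, we have
  \begin{equation}
    \label{eq:key}
    \nu(g) \lambda(h) = \lambda(g \circ h) \theta(g)^{\epsilon}.
  \end{equation}
  Multiply~\eqref{eq:key} by $\lambda(h)^{-1}$ on the left, or by
  $\theta(h)^{\epsilon}$ on the right, to get
  \begin{align*}
    \lambda(h)^{-1} \nu(g) \lambda(h)
    &= \lambda(h^{-1} \cdot (g \circ h)) \, \theta(g)^{\epsilon},
    \\
    \nu(g) \nu(h)
    &= \lambda(g \circ h) \, \theta(g)^{\epsilon} \theta(h)^{\epsilon}.
  \end{align*}
  By~\eqref{eq:test}, the first of these lies in $N$ if and only if
  $g \circ h \equiv h \cdot g$. In the second,
  $\theta(g)^{\epsilon} \theta(h)^{\epsilon}$ equals
  $\theta(g \cdot h)^{\epsilon}$ for $\epsilon = 1$, and
  $\theta(h \cdot g)^{\epsilon}$ for $\epsilon = -1$. So
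  by~\eqref{eq:test}, closure of $N$ under products is equivalent
  to~\eqref{eq:same}, respectively~\eqref{eq:opp}, and
  Lemma~\ref{lem:group} applies.
\end{proof}

From now on, let $\theta(g)$ be the conjugation
$h \mapsto \lexp{g}{\psi} \cdot h \cdot (\lexp{g}{\psi})^{-1}$. Then
$\circ$ and $N$ are those of~\eqref{eq:N}, and $K$ is the preimage of
$Z(G)$ under $\psi$. Hence for a subgroup $H$ of $G$,
\begin{equation}
  \label{eq:central}
  \lexp{[H, G]}{\psi} \le Z(G)
  \iff
  [H, G] \le K
  \iff
  \text{$H$ is central modulo $K$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:minus}}

By Proposition~\ref{prop:main}, each of~\ref{m:sub} and~\ref{m:norm} is
equivalent to~\eqref{eq:opp}. Hence so is their conjunction, which
is~\ref{m:both}. Multiplied on the right by $(\lexp{g}{\psi})^{-1}$,
the congruence~\eqref{eq:opp} reads
\begin{equation*}
  [g, \psi] \cdot h \equiv h \cdot [g, \psi].
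\end{equation*}
It thus says that the generators of $[G, \psi]$ are central modulo $K$,
which is~\ref{m:comm} by~\eqref{eq:central}. Lemmas~\ref{lem:group}
and~\ref{lem:brace} give the equivalence of~\ref{m:both}
and~\ref{m:brace}. \qed

\subsection{Proof of Theorem~\ref{thm:plus}}

As $N$ is regular and normalises $\lambda(G)$, conditions~\ref{p:sub},
\ref{p:reg}, and~\ref{p:brace} are equivalent by Lemmas~\ref{lem:group}
and~\ref{lem:brace}. By Proposition~\ref{prop:main} they amount
to~\eqref{eq:same}, which after cancelling $g$ becomes
\begin{equation*}
  \lexp{g}{\psi} \cdot h \equiv h \cdot \lexp{g}{\psi}.
\end{equation*}
This is~\ref{p:comm}, by~\eqref{eq:central}.

By the same proposition, \ref{q:both} says that~\eqref{eq:same}
and~\eqref{eq:opp} both hold. Together they make $G/K$ abelian;
conversely, if $G/K$ is abelian, both are clear from~\eqref{eq:N}.
By~\eqref{eq:central}, $G/K$ is abelian exactly when~\ref{q:comm}
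holds. Lemmas~\ref{lem:group} and~\ref{lem:brace} give the equivalence
of~\ref{q:both} and~\ref{q:brace}. \qed

\begin{remark}
  The equivalence of~\ref{m:sub} and~\ref{m:norm} in
  Theorem~\ref{thm:minus} can even be seen without $K$. For
  $\epsilon = -1$ we have
  $\lambda(g) \nu(h) \theta(g)^{-1} = \nu(g \cdot h)$, so that
  $\lambda(g) N \theta(g)^{-1} = N$, that is,
  \begin{equation*}
    \lambda(g) N \lambda(g)^{-1} = N \nu(g)^{-1}.
  \end{equation*}
  Now~\ref{m:norm} says that the left-hand side is always $N$,
  and~\ref{m:sub} says the same of the right-hand side. This is a
  variant of the fact that the twisted conjugacy class of the identity
  is normal whenever it is a subgroup; see~\cite{BNN13}.
\end{remark}

\section{Examples}
\label{sec:examples}

Let $\epsilon = 1$. In contrast with Theorem~\ref{thm:minus}, neither
of the two properties of $N$ in Proposition~\ref{prop:main} now implies
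the other.

\begin{example}
  Let $G$ be dihedral of order $16$, and let $\psi$ be the identity.
  Then $G/K = G/Z(G)$ is dihedral of order $8$, so its squares are
  central, and
  $g \circ h = g^{2} \cdot h \cdot g^{-1} \equiv h \cdot g$.
  Thus~\eqref{eq:opp} holds, and~\eqref{eq:same} fails because $G/K$ is
  not abelian. So $\lambda(G)$ normalises $N$, but $N$ is not a
  subgroup.
\end{example}

\begin{example}
  Let $G = S_{3} \times S_{3}$ and $\lexp{(a, b)}{\psi} = (1, a)$. Then
  $K = 1 \times S_{3} = \lexp{G}{\psi}$. Thus~\eqref{eq:same} holds,
  and~\eqref{eq:opp} fails because $G/K$ is not abelian. So $N$ is a
  subgroup which is not normalised by $\lambda(G)$. A nilpotent example
  of this kind is given in~\cite[Section 4]{CS21}.
\end{example}

\end{document}
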